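\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem*{thA}{Theorem A}
\newtheorem*{thB}{Theorem B}
\newtheorem*{thC}{Theorem C}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{question}[theorem]{Question}

\newcommand{\Imm}{\operatorname{Im}}
\newcommand{\Ad}{\operatorname{Ad}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\w}{\widetilde{w}}
\newcommand{\fg}{\mathfrak g}
\newcommand{\fh}{\mathfrak h}
\newcommand{\fu}{\mathfrak u}

\title[Word maps on firm perfect groups]{Dominance of word maps on firm perfect groups: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
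Gordeev, Kunyavski\u\i\ and Plotkin extended Borel's dominance theorem for word maps to two classes of perfect algebraic groups. We deduce both parts of their theorem from Borel's by computing one differential at one point. We also adapt the argument to positive characteristic and show by an example that the theorem fails for general perfect groups.
\end{abstract}

\maketitle

\section*{Introduction}

Let $G$ be a connected linear algebraic group and let $w$ be an element of the free group $F_n$. Substitution into $w$ defines a morphism $\w\colon G^n\to G$, the {\it word map}. We ask when $\w$ is dominant, that is, when a general element of $G$ is a value of $w$.

For semisimple $G$, Borel \cite{Bo1} proved that this holds whenever $w\ne1$ (see also \cite{La}). Gordeev, Kunyavski\u\i\ and Plotkin \cite[Theorem~2.6]{GKP1} passed from semisimple groups to perfect groups in characteristic zero. They proved dominance for all non-trivial words on {\it strictly firm} groups, and for products of two non-trivial words in disjoint letters on {\it firm} groups. The result is restated in their survey \cite{GKP2}; we know of no proof other than the original one.

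That proof takes word values in a Levi subgroup and conjugates them by the unipotent radical. It solves the resulting equations step by step along the lower central series. For firm groups it also uses a reduction to the complex field, a pair of maximal tori generating the Levi subgroup, a compact real form and invariant hermitian forms.

We keep the idea of conjugating a Levi subgroup and dispense with the rest, for three reasons. First, we work with the {\it closure} of the image, which contains the whole Levi subgroup. So we may use explicit elements and need not look for generic word values. Second, dominance can be checked on tangent spaces, which removes the induction. Third, the cokernel of the differential is dual to a space of fixed linear forms, so no hermitian structure is needed. The two parts of the theorem then differ only in the choice of one element, which is the identity in the first part and a regular unipotent element in the second.

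The tools are classical. Describing the cokernel of such a differential by fixed linear forms goes back to Weil \cite{We} and Goldman \cite{Go}; see \cite[Section~7]{RS} for a recent use with word maps. Separating the terms of a sum of root vectors by means of a torus is Kuranishi's device for generating a semisimple Lie algebra by two elements \cite{Ku}.

Section \ref{sec:gen} states the two theorems we quote, and Section \ref{sec:firm} contains the proof. Section \ref{sec:var}, which is not needed for it, takes up two problems raised in \cite{GKP1}.

\bigskip

{\it Notation and terminology}

\medskip

The field $K$ is algebraically closed, and algebraic groups are identified with their groups of $K$-points. Topological terms refer to the Zariski topology, and $\overline X$ is the closure of $X$.

The unipotent radical of $G$ is denoted by $U$. For a subset or element $X$ of $G$ we put
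$$C(X)=\{uxu^{-1}\mid u\in U,\ x\in X\}.$$

Modules are rational and finite-dimensional. We write $M^*$ for the dual of $M$, and $M^X$ for the subspace fixed by $X$.

Theorems taken from the literature, including the one we reprove, are labelled by letters.

\section{Generalities on dominant word maps}\label{sec:gen}

\subsection{Semisimple subgroups}
The following is the case $U=1$ of the theorem to be proved. As in \cite{GKP1}, it is taken as known.

\begin{thA}[Borel \cite{Bo1}]
On a connected semisimple group, the word map of every non-trivial word is dominant.
\end{thA}

Applying it to each conjugate of a subgroup, we get

\begin{cor}\label{cor:conj}
If $H$ is a closed connected semisimple subgroup of $G$ and $w\neq1$, then $C(H)\subset\overline{\Imm\w}$. \qed
\end{cor}

\subsection{The differential criterion}
We also use a standard fact, valid in any characteristic.

\begin{thB}[{\cite[Theorem~4.3.6(i)]{Sp}}]
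A morphism of smooth irreducible varieties is dominant if its differential is surjective at some point.
\end{thB}

\section{Word maps on firm perfect groups}\label{sec:firm}

In this section $K$ has characteristic zero and $G$ is connected and perfect.

\subsection{Definitions}
The group $G/U$ is semisimple, and $G=H\ltimes U$ for a closed connected semisimple subgroup $H$, a Levi subgroup \cite{Mo}. Fix a maximal torus $T$ of $H$; it is also a maximal torus of $G$. Put $U_1=U$ and $U_{i+1}=[U,U_i]$. The quotients $V_i=U_i/U_{i+1}$ are vector spaces on which $H$ acts linearly by conjugation.

\begin{definition}[\cite{GKP1}]
The group $G$ is {\it firm} if no $V_i$ has a non-zero quotient module with trivial action of $H$. It is {\it strictly firm} if $V_i^T=0$ for all $i$.
\end{definition}

Let $\fg=\fh\oplus\fu$, $\fh$, $\fu$ be the Lie algebras of $G$, $H$, $U$, and put $M=\fu^*$. The Lie algebras of the $U_i$ form an $H$-stable filtration of $\fu$ with quotients $V_i$. By complete reducibility, $M\cong\bigoplus_iV_i^*$ as an $H$-module. Hence
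\begin{equation}\label{eq:firm}
G\text{ is strictly firm}\iff M^T=0,\qquad G\text{ is firm}\iff M^H=0.
\end{equation}

\subsection{The dominance theorem}

\begin{thC}[Gordeev--Kunyavski\u\i--Plotkin]
Let $G$ be a connected perfect linear algebraic group over an algebraically closed field of characteristic zero.
\begin{itemize}
\item[(i)] If $G$ is strictly firm and $1\ne w\in F_n$, then $\w\colon G^n\to G$ is dominant.
\item[(ii)] If $G$ is firm and $w=w_1(x_1,\dots,x_n)\,w_2(y_1,\dots,y_k)$ with $w_1,w_2\ne1$, then $\w\colon G^{n+k}\to G$ is dominant.
\end{itemize}
\end{thC}

Both parts follow from one lemma.

\begin{lemma}\label{lem:dense}
If $s\in H$ and $M^s\cap M^T=0$, then $C(s)\,C(H)$ is dense in $G$.
\end{lemma}

\begin{proof}
Choose $t\in T$ outside the kernels of the finitely many non-trivial weights of $M$, so that $M^t=M^T$. Consider the morphism
$$
f\colon U\times U\times H\to G,\qquad f(u,v,h)=s^{-1}\cdot usu^{-1}\cdot v(ht)v^{-1}\cdot t^{-1}.
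$$
Its image is the translate $s^{-1}C(s)\,C(H)\,t^{-1}$ of the set in question. We have
$$
f(u,1,1)=(s^{-1}us)u^{-1},\qquad f(1,v,1)=v(tv^{-1}t^{-1}),\qquad f(1,1,h)=h,
$$
so the differential of $f$ at $(1,1,1)$ has image
$$
(\Ad s^{-1}-1)\,\fu+(1-\Ad t)\,\fu+\fh .
$$
A linear form on $\fu$ which vanishes on the first two summands is fixed by $s$ and $t$, and is therefore zero. So these two summands add up to $\fu$, and the differential maps onto $\fg$. By Theorem B, $f$ is dominant.
\end{proof}

\begin{proof}[Proof of Theorem C]
(i) By \eqref{eq:firm} we have $M^T=0$, so Lemma \ref{lem:dense} applies with $s=1$. Thus $C(H)$ is dense in $G$. By Corollary \ref{cor:conj} it lies in $\overline{\Imm\w}$.

\medskip

(ii) Choose a root vector $e_\alpha\in\fh$ for every positive root $\alpha$. The element $e=\sum_{\alpha>0}e_\alpha$ is nilpotent; put $s=\exp e\in H$.

Let $\lambda\in M^s\cap M^T$. On $M$ the operator $e=\log s$ is a polynomial in $s-1$ without constant term, so $\sum_{\alpha>0} e_\alpha\lambda=0$. The summands lie in distinct weight spaces $M_\alpha$, so they all vanish. If $\lambda$ were non-zero, it would be a highest weight vector of weight zero and would span a trivial $H$-module. But $M^H=0$ by \eqref{eq:firm}. Hence $M^s\cap M^T=0$.

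By Lemma \ref{lem:dense}, $C(s)\,C(H)$ is dense in $G$. Since $w_1$ and $w_2$ have no letter in common, Corollary \ref{cor:conj} gives
$$
C(s)\,C(H)\subset\overline{\Imm\w_1}\cdot\overline{\Imm\w_2}\subset\overline{\Imm\w_1\cdot\Imm\w_2}=\overline{\Imm\w}. \qedhere
$$
\end{proof}

\begin{remark}
In a strictly firm group $T$ is a Cartan subgroup. The case $s=1$ of Lemma \ref{lem:dense} is thus a form of the classical density of the union of the Cartan subgroups \cite[11.10]{Bo2}.
\end{remark}

\section{Variations}\label{sec:var}

\subsection{Arbitrary characteristic}
The case of positive characteristic is raised in \cite[Remark~2.16]{GKP1}. There a Levi subgroup need not exist, and the action on $V_i$ need not be linear. We avoid both difficulties by stating the hypotheses in terms of $\fu$.

Let $G$ be connected with $L=G/U$ semisimple. Let $\pi\colon G\to L$ be the projection and $S$ a maximal torus of $L$. Denote by $N$ the direct sum of the duals of the composition factors of the $G$-module $\fu$. A normal unipotent subgroup acts trivially on every simple module, so $N$ is an $L$-module. In characteristic zero it is the module $M$ of \eqref{eq:firm}.

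\begin{theorem}
Let $K$ have any characteristic. If $N^S=0$, the conclusion of Theorem {\rm C(i)} holds for $G$. If $N^L=0$, the conclusion of Theorem {\rm C(ii)} holds for $G$.
\end{theorem}

\begin{proof}
In the first case put $A=\{1\}$, $B=\Imm\w$ and $X=\{1\}\times L$. In the second put $A=\Imm\w_1$, $B=\Imm\w_2$ and $X=L\times L$. Then $A$ and $B$ are stable under conjugation, $AB=\Imm\w$, and $\pi(A)\times\pi(B)$ is dense in $X$ by Theorem A. Consider the open set
$$\Omega=\{(a,b)\in X\mid N^a\cap N^b=0\}.$$

We first show that $\Omega$ is non-empty. Choose $t\in S$ with $N^t=N^S$. In the first case $(1,t)\in\Omega$. In the second case put $s=x_1(1)\cdots x_r(1)$, where $x_i\colon K\to L$ is the root homomorphism of the simple root $\alpha_i$. The stabilizer of a vector $\lambda\in N^s\cap N^S$ contains
$$\tau s\tau^{-1}=x_1(\alpha_1(\tau))\cdots x_r(\alpha_r(\tau))\qquad(\tau\in S).$$
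The simple roots are linearly independent, so the $\alpha_i(\tau)$ are arbitrary non-zero scalars. Being closed, the stabilizer contains every $x_i(K)$. Now $Sx_i(K)$ is a Borel subgroup of the group $L_i$ generated by $S$ and the root subgroups of $\pm\alpha_i$. The orbit map of $\lambda$ on $L_i$ therefore factors through a projective line and is constant. The $L_i$ generate $L$, so $\lambda\in N^L=0$. Thus $(s,t)\in\Omega$.

Now let $g\in A$ and $g'\in B$ satisfy $(\pi g,\pi g')\in\Omega$. No non-zero linear form on $\fu$ is fixed by both $g$ and $g'$, since it would induce such a form on a composition factor. As in Lemma \ref{lem:dense}, the morphism
$$U\times U\to U,\qquad (u,v)\mapsto g^{-1}\cdot ugu^{-1}\cdot vg'v^{-1}\cdot g'^{-1}$$
has surjective differential at $(1,1)$. So $C(g)\,C(g')$ is dense in $gUg'=gg'U$, and this coset lies in $\overline{\Imm\w}$.

The pairs $(\pi g,\pi g')$ just considered are dense in $X$, so their products form a dense subset $D$ of $L$. We have shown that $\pi^{-1}(D)\subset\overline{\Imm\w}$, and $\pi^{-1}(D)$ is dense because $\pi$ is open.
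\end{proof}

\subsection{Perfect groups which are not firm}
It is asked in \cite[Question~2.17]{GKP1} whether a non-trivial word map on a connected perfect group can fail to be dominant. It can. The argument is the dimension analogue of a familiar count for finite groups with a large centre (cf.\ \cite{Is}, \cite{HP}). We also recall a similar example for Lie algebras, given by Y.~Cornulier on MathOverflow.

\begin{example}
Let $K$ have characteristic zero. Put $V=K^2\otimes K^m$ and let $Z$ be the symmetric square of $K^m$. Let $\SL_2$ act on $V$ through the first factor and trivially on $Z$. The formula
$$\beta(a\otimes x,\,b\otimes y)=\det(a,b)\,xy$$
defines an invariant alternating bilinear map $V\times V\to Z$ whose values span $Z$. Let $U=V\times Z$ with the product
$$(v,z)(v',z')=(v+v',\,z+z'+\beta(v,v')),$$
and let $G=\SL_2\ltimes U$. Then $Z=[U,U]$ is central in $G$, and $G/Z=\SL_2\ltimes V$ is perfect. Hence $G$ is perfect.

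If $w\in[F_n,F_n]$, then $\w$ factors through $(G/Z)^n$, so
$$\dim\overline{\Imm\w}\le n(2m+3),\qquad\text{while}\qquad \dim G=2m+3+\tfrac12m(m+1).$$
Thus $[x,y]$ is not dominant on $G$ for $m\ge5$, and $[x_1,x_2][y_1,y_2]$ is not dominant for $m\geq13$. Neither part of Theorem C extends to all perfect groups.
\end{example}

In this example $V_2=Z$ is a trivial module, so the following remains unanswered here.

\begin{question}
Is every non-trivial word map on a firm perfect group dominant?
\end{question}

\end{document}
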